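\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\title{\textbf{A short derivation of the joint distribution\\
of a high-order heat pseudo-process and its sojourn time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the pseudo-process governed by
$\partial u/\partial t=\pm\,\partial^Nu/\partial x^N$, and let $T(t)$ be the
time it spends in $[0,+\infty)$ before time $t$. We give a short,
self-contained proof of the formulas of Cammarota and Lachal for the density of
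$(T(t),X(t))$. A contraction in $L^2$ replaces Spitzer's identity, and Cauchy's
formula replaces the two Laplace inversions. The formulas for odd $N$, which
were obtained formally, follow from the same argument once the time step is
averaged.
\end{abstract}

\begin{small}
\noindent\textbf{Keywords:} pseudo-process, sojourn time, Wiener--Hopf
equation, Mittag-Leffler function.

\noindent\textbf{AMS Subject Classification:} Primary 60G20; Secondary 60J25,
44A10.
\end{small}

\section{Introduction}

Fix an integer $N\ge2$ and a sign $\kappa$, equal to $(-1)^{1+N/2}$ for even $N$
and arbitrary for odd $N$. The fundamental solution $p(t;x)$ of
\[
\frac{\partial u}{\partial t}=\kappa\,\frac{\partial^Nu}{\partial x^N}
\]
has total mass one, but changes sign as soon as $N>2$. Taking $p(t;x-y)$ as the
transition density from $x$ to $y$, one gets a Markov ``pseudo-process''
$(X(t))_{t\ge0}$. We start it at the origin, so that
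\[
\mathbb{E}\big[e^{i\mu X(t)}\big]=e^{-t\psi(\mu)},\qquad
\psi(\mu)=-\kappa(i\mu)^N.
\]
Thus $\psi(\mu)=\mu^N$ for even $N$, while $\psi(\mu)$ is purely imaginary for
odd $N$. Our subject is the sojourn time
\[
T(t)=\int_0^t\ind_{[0,+\infty)}(X(s))\dd s.
\]

Krylov~\cite{kry} showed that $T(t)$ follows the arcsine law when $N$ is even,
and Lachal~\cite{2003} found its distribution for every $N$. The couple
$(T(t),X(t))$ was studied for $N=3,4$ in~\cite{bho,bor}. Its density for general
$N$ is the main result of Cammarota and Lachal~\cite[Theorems 6.1--6.3]{cl1}.
They evaluate a Laplace--Fourier transform by combining Spitzer's combinatorial
identity, a theorem of Bohr on Dirichlet series, and integral formulas
from~\cite{2003,2007}. They then invert it one variable at a time, working term
by term on series expansions for the last two variables. Their sequel~\cite{cl2}
allows any starting point and solves a Feynman--Kac boundary value problem with
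Vandermonde determinants. Both methods are reviewed in~\cite{survey}.

We prove the formulas of~\cite{cl1} from the definitions, using none of these
results. Two observations make the proof short. First, convolution by $p$ has
norm larger than one on $L^1$ when $N>2$, but it has norm one on $L^2$. The
discretized transform is therefore the fixed point of a contraction, and its
limit is identified by checking an identity between rational functions. Second,
the density is a superposition of functions of $s$ times exponentials in $t-s$.
Its double Laplace transform is then a Cauchy integral along the negative
half-line, which can be read off directly.

For even $N$, we work with the definitions of~\cite{cl1}. For odd $N$, the
kernel $p$ is not integrable, those definitions do not apply, and~\cite{cl1}
presents its formulas as formal. We prove them under two conventions stated in
Section~\ref{sec-def}: the time step is averaged, and one integral is improper.

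The tools are classical. Projections onto half-lines and Wiener--Hopf splitting
were used for random walks by Baxter~\cite{baxter} and Wendel~\cite{wendel}. Our
limit equation~\eqref{limit} is the Fourier form of a Feynman--Kac equation of
the kind used in~\cite{kry,2003,cl2}, and the passage to the limit follows the
pattern of Chernoff's product formula~\cite{chernoff}. Recovering a function from
its jump across a half-line goes back to Stieltjes
(see~\cite[Chap.~VIII]{widder}); related contour integrals are applied to
individual terms in~\cite{2007,cl1}. The notation, the partial fractions of
Section~\ref{sec-mu} and the idea of reflecting in Section~\ref{sec-pos} come
from~\cite{cl1}.

Here is the plan.
\begin{itemize}
\item Section~\ref{sec-settings} contains the definitions and the algebra we need.
\item In Section~\ref{sec-eval}, we compute the Laplace--Fourier transform
(Theorem~\ref{thm-E}).
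\item Sections~\ref{sec-mu} and~\ref{sec-nu} invert it. The density is given by
Theorems~\ref{thm-neg} and~\ref{thm-pos}.
\item The appendix proves an elementary lemma on the Mittag-Leffler function.
\end{itemize}

\section{Settings}\label{sec-settings}

\subsection{Probabilistic settings}\label{sec-def}

We write $\hat w(\mu)=\int_{\mathbb R}e^{i\mu x}w(x)\dd x$. For $n\in\mathbb N$,
put $h=2^{-n}$ and let $q_h$ be the function with Fourier transform
\[
\phi_h=e^{-h\psi}\quad(N\text{ even}),\qquad\qquad
\phi_h=\int_0^\infty e^{-r\psi}\,\frac{e^{-r/h}}{h}\dd r=\frac1{1+h\psi}
\quad(N\text{ odd}).
\]
For even $N$, $q_h$ is the pseudo-density of $X(h)$, a Schwartz function. For odd
$N$, the time $h$ has been replaced by an exponential time of mean $h$, which
makes $q_h$ integrable by~\eqref{rational} below. The walk
$(X_{\ell,n})_{\ell\ge0}$ starts at $x_0=0$ and is defined by
\[
\mathbb{E}[G(X_{1,n},\dots,X_{\ell,n})]
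=\int_{\mathbb R^\ell}G(x_1,\dots,x_\ell)\,
q_h(x_1-x_0)\cdots q_h(x_\ell-x_{\ell-1})\dd x_1\cdots\mathrm{d}x_\ell
\]
for bounded Borel functions $G$. Set $X_n(t)=X_{\lfloor t/h\rfloor,n}$ and
$T_n(t)=\int_0^t\ind_{[0,+\infty)}(X_n(s))\dd s$. For even $N$, this is the dyadic
sampling of~\cite{nish,2007,cl1}.

\begin{defi}
For $\lambda,\nu>0$ and $\mu\in\mathbb R$, let
\begin{equation}\label{En}
E_n(\lambda,\mu,\nu)=\sum_{\ell=0}^\infty\mathbb{E}\bigg[
\int_{\ell h}^{(\ell+1)h}e^{-\lambda t+i\mu X_n(t)-\nu T_n(t)}\dd t\bigg],
\qquad E(\lambda,\mu,\nu)=\lim_{n\to\infty}E_n(\lambda,\mu,\nu),
\end{equation}
provided the series converges absolutely and the limit exists. The density
$\mathbb{P}\{T(t)\in\mathrm{d}s,X(t)\in\mathrm{d}x\}/(\mathrm{d}s\dd x)$ is the
function $f(t;s,x)$ such that, for all these $\lambda,\mu,\nu$,
\begin{equation}\label{density}
\int_{\mathbb R}e^{i\mu x}\bigg[\iint_{0<s<t}e^{-\lambda t-\nu s}f(t;s,x)
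\dd s\dd t\bigg]\mathrm{d}x=E(\lambda,\mu,\nu).
\end{equation}
\end{defi}

For even $N$, the inner integral will converge absolutely. For odd $N$, we read it
as an improper integral: we remove the strip $t-s\le\varepsilon$ if $x\le0$, or
the strip $s\le\varepsilon$ if $x\ge0$, and let $\varepsilon\to0$. Since the
Fourier and Laplace transforms are injective, \eqref{density} determines $f$
almost everywhere. (An integration by parts turns the improper Laplace integral
into a proper one.)

\subsection{Algebraic settings}

Let $\theta_1,\dots,\theta_N$ be the $N$th roots of $\kappa$. None is purely
imaginary, so the indices split into the nonempty sets $J=\{j:\Re\theta_j>0\}$
and $K=\{k:\Re\theta_k<0\}$. For $j\in J$, $k\in K$ and $m\in\mathbb Z$, put
\[
A_j=\prod_{\ell\in J\setminus\{j\}}\frac{\theta_\ell}{\theta_\ell-\theta_j},\qquad
B_k=\prod_{\ell\in K\setminus\{k\}}\frac{\theta_\ell}{\theta_\ell-\theta_k},\qquad
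\alpha_m=\sum_{j\in J}A_j\theta_j^m,\qquad
\beta_m=\sum_{k\in K}B_k\theta_k^m.
\]
For $c>0$, the polynomials $P_J(c,z)=\prod_{j\in J}(c^{1/N}-\theta_jz)$ and
$P_K(c,z)=\prod_{k\in K}(c^{1/N}-\theta_kz)$ satisfy
\begin{equation}\label{factor}
P_J(c,z)\,P_K(c,z)=c-\kappa z^N.
\end{equation}
Each of the two families of roots is stable under
$\theta\mapsto\bar\theta=1/\theta$. Hence the zeros of $P_J(c,\cdot)$ are the
$\theta_jc^{1/N}$, in the right half-plane, and those of $P_K(c,\cdot)$ are the
$\theta_kc^{1/N}$, in the left half-plane. Partial fractions give
\begin{equation}\label{partial}
\frac1{P_J(1,z)}=\sum_{j\in J}\frac{A_j}{1-z/\theta_j},\qquad
\frac1{P_K(1,z)}=\sum_{k\in K}\frac{B_k}{1-z/\theta_k}.
\end{equation}
By~\eqref{factor} and~\eqref{partial},
$P_K(1,z)=(1-\kappa z^N)\sum_{m\ge0}\alpha_{-m}z^m$ for $|z|<1$. The left-hand
side has degree $\#K<N$, so comparing coefficients and rescaling yields
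\begin{equation}\label{PK}
P_K(c,z)=\sum_{m=0}^{\#K}\alpha_{-m}\,c^{\frac{\#K-m}N}z^m.
\end{equation}
Finally, direct integration shows that a finite sum
$\sum_\omega c_\omega/(i\mu-\omega)$, with all $\Re\omega\ne0$, is the Fourier
transform of
\begin{equation}\label{rational}
\ind_{(-\infty,0)}(x)\sum_{\Re\omega<0}c_\omega e^{-\omega x}
-\ind_{[0,+\infty)}(x)\sum_{\Re\omega>0}c_\omega e^{-\omega x}.
\end{equation}

\section{Evaluation of $E(\lambda,\mu,\nu)$}\label{sec-eval}

For $a,b>0$, set
\[
U(a,b;\mu)=\frac1{P_J(a,i\mu)\,P_K(b,i\mu)}.
\]

\begin{teo}\label{thm-E}
The series in~\eqref{En} converges absolutely, the limit exists, and
$E(\lambda,\mu,\nu)=U(\lambda+\nu,\lambda;\mu)$.
\end{teo}

\begin{proof}
Fix $a=\lambda+\nu$ and $b=\lambda$. Let $V(x)=a$ for $x\ge0$ and $V(x)=b$ for
$x<0$, so that $\lambda t+\nu T_n(t)=\int_0^tV(X_n(s))\dd s$. We work with
functions of $\mu$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R)$ and
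$H^1=\{F\in L^2:F'\in L^2\}$. Integrating $(|F|^2)'$ gives
\begin{equation}\label{sobolev}
\sup|F|^2\le2\,\|F\|\,\|F'\|\qquad(F\in H^1).
\end{equation}
Let $\Pi$ be the orthogonal projection sending $\hat w$ to the transform of
$\ind_{(-\infty,0)}w$. Multiplying $w$ by a function $g(V)$ acts on $\hat w$ as
$g(a)(1-\Pi)+g(b)\Pi$, an operator that we also denote by $g(V)$. It has norm
$\max(|g(a)|,|g(b)|)$ on $L^2$. It preserves $H^1$ and commutes with
$\mathrm{d}/\mathrm{d}\mu$, since the latter multiplies $w$ by $ix$.

\step{Step 1: the discrete equation.}
Put $W_\ell(\mu)=\mathbb{E}\big[e^{i\mu X_{\ell,n}
-h(V(X_{1,n})+\dots+V(X_{\ell,n}))}\big]$. Each step of the walk convolves by
$q_h$ and multiplies by $e^{-hV}$, so
\[
W_0=1,\qquad W_\ell=e^{-hV}(\phi_hW_{\ell-1}).
\]
Now $\phi_h\in H^1$, $|\phi_h|\le1$ and $\phi_h'$ is bounded. Hence $W_1\in H^1$
and, for $\ell\ge2$,
\[
\|W_\ell\|\le e^{-hb}\|W_{\ell-1}\|,\qquad
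\|W_\ell'\|\le e^{-hb}\big(\|W_{\ell-1}'\|+\sup|\phi_h'|\,\|W_{\ell-1}\|\big).
\]
For fixed $h$, both norms are thus $O(\ell e^{-\ell hb})$, and
$U_h=h\sum_{\ell\ge1}W_\ell$ converges absolutely in $H^1$. Integrating in $t$, we
find that the term of index $\ell\ge1$ in~\eqref{En} is
$e^{-ha}\,\frac{e^{hV}-1}{V}\,W_\ell$. By~\eqref{sobolev}, that series converges
absolutely for every $\mu$, and
\begin{equation}\label{EnU}
E_n=\frac{1-e^{-ha}}a+e^{-ha}\,\frac{e^{hV}-1}{hV}\,U_h.
\end{equation}
Summing the recursion gives $e^{hV}U_h=\phi_h(h+U_h)$. Since
$e^{hV}=e^{ha}-(e^{ha}-e^{hb})\Pi$, this reads
\begin{equation}\label{discrete}
U_h=R_h+M_h\,\Pi U_h,\qquad
R_h=\frac{h\phi_h}{e^{ha}-\phi_h},\quad
M_h=\frac{e^{ha}-e^{hb}}{e^{ha}-\phi_h}.
\end{equation}

\step{Step 2: the limit equation.}
By~\eqref{factor}, the function $U=U(a,b;\cdot)$ satisfies
\[
\nu U=\big[(a+\psi)U-1\big]+\big[1-(b+\psi)U\big]
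=\bigg[\frac{P_K(a,i\mu)}{P_K(b,i\mu)}-1\bigg]
+\bigg[1-\frac{P_J(b,i\mu)}{P_J(a,i\mu)}\bigg].
\]
Both brackets are rational functions of $i\mu$ that vanish at infinity. Their
poles are simple, and lie in the left half-plane for the first and in the right
half-plane for the second. By~\eqref{rational}, the first bracket is
$\nu\,\Pi U$. In other words,
\begin{equation}\label{limit}
U=R+M\,\Pi U,\qquad R=\frac1{a+\psi},\quad M=\frac\nu{a+\psi}.
\end{equation}

\step{Step 3: convergence.}
As $h\to0$, we have $R_h\to R$ and $M_h\to M$ pointwise. Moreover, for some
$\delta>0$ independent of $h$,
\[
|R_h|\le|R|,\qquad |M_h|\le\frac{e^{ha}-e^{hb}}{e^{ha}-1}\le1-\delta.
\]
Indeed, $h/R_h$ equals $e^{h(a+\psi)}-1$ for even $N$ and
$e^{ha}-1+he^{ha}\psi$ for odd $N$, so its modulus is at least $h|a+\psi|$. The
fraction bounding $M_h$ is less than $1$ and tends to $\nu/a<1$.
Subtracting~\eqref{limit} from~\eqref{discrete}, we get by dominated convergence
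\[
\delta\,\|U_h-U\|\le\|R_h-R\|+\|(M_h-M)\,\Pi U\|\longrightarrow0.
\]
To obtain convergence at each $\mu$, we bound the derivatives. From
$|\phi_h'|\le h|\psi'\phi_h|$ and $h\le1$,
\[
|R_h'|=\frac{he^{ha}|\phi_h'|}{|e^{ha}-\phi_h|^2}\le\frac{e^a}a\,|\psi'R|,
\qquad
|M_h'|=\frac{1-e^{-h\nu}}h\,|R_h'|\le\nu\,|R_h'|.
\]
As $\psi'R\in L^2\cap L^\infty$, differentiating~\eqref{discrete} gives
$\delta\,\|U_h'\|\le\|R_h'\|+\sup|M_h'|\,\|U_h\|=O(1)$. The last term
of~\eqref{EnU} therefore tends to $U$ in $L^2$ and stays bounded in $H^1$.
By~\eqref{sobolev}, $E_n\to U$ uniformly in $\mu$.
\end{proof}

\section{Inverting with respect to $\mu$}\label{sec-mu}

From now on, $a$ and $b$ are arbitrary positive numbers.

\begin{teo}\label{thm-mu}
$U(a,b;\cdot)$ is the Fourier transform of a continuous integrable function
$u(a,b;\cdot)$. For $x\le0$,
\begin{align}
u(a,b;x)&=-b^{\frac{1-\#K}N}\sum_{k\in K}
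\frac{B_k\theta_k}{P_J(a,\theta_kb^{1/N})}\,e^{-\theta_kb^{1/N}x}\label{u1}\\
&=-\sum_{m=0}^{\#K}\alpha_{-m}\,\frac{a^{\frac{\#K-m}N}}{a-b}\,
b^{\frac{m+1-\#K}N}\sum_{k\in K}B_k\theta_k^{m+1}e^{-\theta_kb^{1/N}x}
\qquad(b\ne a).\label{u2}
\end{align}
\end{teo}

\begin{proof}
By~\eqref{partial}, the residue of $1/P_K(b,z)$ at $z=\theta_kb^{1/N}$ is
$-B_k\theta_kb^{(1-\#K)/N}$. So~\eqref{rational} gives the integrability of $u$,
and~\eqref{u1} for $x<0$. Since $U$ is integrable, $u$ is continuous, which
settles $x=0$. At $z=\theta_kb^{1/N}$, identity~\eqref{factor} reads
$1/P_J(a,z)=P_K(a,z)/(a-b)$, and~\eqref{PK} turns~\eqref{u1} into~\eqref{u2}.
\end{proof}

\section{Inverting with respect to $\nu$ and $\lambda$}\label{sec-nu}

With $\tau=t-s$, we have $\lambda t+\nu s=(\lambda+\nu)s+\lambda\tau$. By
Theorems~\ref{thm-E} and~\ref{thm-mu}, a function $f$ is therefore the density as
soon as
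\begin{equation}\label{goal}
\int_0^\infty\!\!\int_0^\infty e^{-as-b\tau}f(s+\tau;s,x)\dd s\dd\tau=u(a,b;x)
\qquad\text{for all }a,b>0
\end{equation}
holds for every $x$. We denote by
$E_{1,\gamma}(z)=\sum_{\ell\ge0}z^\ell/\Gamma(\ell+\gamma)$ the Mittag-Leffler
function.

\subsection{The case $x\le0$}

\begin{teo}\label{thm-neg}
For $0<s<t$ and $x\le0$, the density of $(T(t),X(t))$ is
\begin{equation}\label{fneg}
f(t;s,x)=-\frac{Ni}{2\pi}\sum_{m=0}^{\#K}\alpha_{-m}\,s^{\frac{m-\#K}N}
\int_0^\infty\xi^{m+\#J}e^{-(t-s)\xi^N}\,\mathcal K_m(x\xi)\,
E_{1,\frac{m+\#J}N}(-s\xi^N)\dd\xi,
\end{equation}
where
\[
\mathcal K_m(z)=\sum_{k\in K}B_k\theta_k^{m+1}
\Big(e^{-i\frac{\#K-m-1}N\pi}\,e^{-\theta_ke^{i\pi/N}z}
-e^{i\frac{\#K-m-1}N\pi}\,e^{-\theta_ke^{-i\pi/N}z}\Big).
\]
\end{teo}

\begin{proof}
We define $f$ by~\eqref{fneg} and check~\eqref{goal}. The integrals
in~\eqref{fneg} converge, because $\mathcal K_m$ grows at most exponentially and,
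by~\eqref{ML}, the Mittag-Leffler factor grows at most polynomially. Fix $a,b>0$
and $x\le0$.

\step{Step 1: continuation to the cut plane.}
Extend $v(\zeta)=u(a,\zeta;x)$ to $\mathbb C\setminus(-\infty,0]$
by~\eqref{u2}, with principal powers. By~\eqref{u1}, the singularity at $\zeta=a$
is removable. So $v$ is holomorphic, and it is continuous up to both sides of the
cut away from $0$. Formula~\eqref{u2} gives its jump:
\begin{equation}\label{jump}
v(\xi^Ne^{-i\pi})-v(\xi^Ne^{i\pi})=\sum_{m=0}^{\#K}\alpha_{-m}\,
\frac{a^{\frac{\#K-m}N}}{a+\xi^N}\,\xi^{m+1-\#K}\,\mathcal K_m(x\xi)\qquad(\xi>0).
\end{equation}
Let $D$ be the cut plane if $N$ is even, and the half-plane $\Re\zeta>0$ if $N$ is
odd. For $k\in K$, the quantity $\Re(\theta_k\zeta^{1/N})$ is negative at
$\zeta=1$. It cannot vanish in $D$, since $\theta_k\zeta^{1/N}=i\mu$ with $\mu$
real forces $\zeta=-\psi(\mu)\notin D$. Hence
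\begin{equation}\label{expbound}
\big|e^{-\theta_k\zeta^{1/N}x}\big|\le1\qquad\text{in $D$ and on its boundary.}
\end{equation}
By~\eqref{u2}, it follows that $v(\zeta)=O(|\zeta|^{1/N-1})$ as $\zeta\to\infty$
in $D$. Also $v(\zeta)=O(|\zeta|^{(1-\#K)/N})$ as $\zeta\to0$, with exponent
larger than $-1$. Large and small arcs thus contribute nothing to Cauchy's
formula, and
\begin{equation}\label{cauchy}
u(a,b;x)=v(b)=\frac1{2\pi i}\int_{\partial D}\frac{v(\zeta)}{b-\zeta}\dd\zeta,
\end{equation}
where $\partial D$ is oriented with $D$ on its right. For odd $N$, $\partial D$ is
the imaginary axis run upwards. For even $N$, it is the contour $\mathcal C$ that
goes from $-\infty$ to $0$ below the cut and returns above it.

\step{Step 2: the transform of $f$.}
Let $I_\varepsilon$ be the integral in~\eqref{goal} restricted to
$\tau>\varepsilon$. Insert~\eqref{fneg} and integrate first in $\tau$ and $s$,
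using Lemma~\ref{lemma} with $\gamma=(m+\#J)/N$ and $r=\xi^N$. By that lemma, the
$m$th triple integral of absolute values is at most
\[
2\int_0^\infty|\mathcal K_m(x\xi)|\,
\frac{e^{-\varepsilon(b+\xi^N)}}{b+\xi^N}\dd\xi.
\]
This is finite for $\varepsilon>0$. For even $N$, it is finite for $\varepsilon=0$
too, since $\mathcal K_m(x\xi)$ is then bounded by~\eqref{expbound}. In these
cases, Fubini's theorem and~\eqref{jump} give
\begin{equation}\label{Ieps}
\begin{split}
I_\varepsilon&=\frac N{2\pi i}\int_0^\infty
\frac{e^{-\varepsilon(b+\xi^N)}}{b+\xi^N}\sum_{m=0}^{\#K}\alpha_{-m}\,
\frac{a^{\frac{\#K-m}N}}{a+\xi^N}\,\xi^{m+\#J}\,\mathcal K_m(x\xi)\dd\xi\\
&=\frac1{2\pi i}\int_{\mathcal C}e^{\varepsilon(\zeta-b)}\,
\frac{v(\zeta)}{b-\zeta}\dd\zeta.
\end{split}
\end{equation}
For even $N$, take $\varepsilon=0$. Then~\eqref{cauchy} yields~\eqref{goal}, and
the proof is complete.

\step{Step 3: odd $N$.}
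Fix $\varepsilon>0$. We move the contour in~\eqref{Ieps} to the imaginary axis by
applying Cauchy's theorem in the half-strips $\Re\zeta<0$, $0<\pm\Im\zeta<Y$.
Their left ends contribute nothing, as $e^{\varepsilon\zeta}$ decays faster than
$e^{|x||\zeta|^{1/N}}$ grows. On the sides $\zeta=\pm iY-r$, $r\ge0$, we have
$|\zeta^{1/N}-(\pm iY)^{1/N}|\le rY^{1/N-1}$. Together with~\eqref{expbound} at
$\pm iY$, this gives $|e^{\varepsilon\zeta-\theta_k\zeta^{1/N}x}|\le1$ once
$|x|Y^{1/N-1}\le\varepsilon$. The integrand is then $O(|\zeta|^{1/N-2})$ on these
sides, so their contribution vanishes as $Y\to\infty$. We may thus replace
$\mathcal C$ by $\partial D$ in~\eqref{Ieps}. By dominated convergence
and~\eqref{cauchy}, $I_\varepsilon\to u(a,b;x)$ as $\varepsilon\to0$.
\end{proof}

\begin{ex}
For $N=2$, we have $v(\zeta)=e^{\sqrt\zeta\,x}/(\sqrt a+\sqrt\zeta)$. The
jump~\eqref{jump} equals $2i\,(\xi\cos x\xi-\sqrt a\,\sin x\xi)/(a+\xi^2)$, and
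for $x\le0$,
\[
f(t;s,x)=\frac2\pi\int_0^\infty\xi\,e^{-(t-s)\xi^2}
\Big(\xi\,e^{-s\xi^2}\cos x\xi
-s^{-1/2}E_{1,\frac12}(-s\xi^2)\sin x\xi\Big)\dd\xi.
\]
At $x=0$, this is $1/(2\sqrt\pi\,t^{3/2})=p(t;0)/t$, in agreement with L\'evy's
uniform law for the Brownian bridge.
\end{ex}

\subsection{The case $x\ge0$}\label{sec-pos}

\begin{teo}\label{thm-pos}
For $0<s<t$ and $x\ge0$, the density of $(T(t),X(t))$ is
\begin{equation}\label{fpos}
f(t;s,x)=\frac{Ni}{2\pi}\sum_{m=0}^{\#J}\beta_{-m}\,(t-s)^{\frac{m-\#J}N}
\int_0^\infty\xi^{m+\#K}e^{-s\xi^N}\,\mathcal J_m(x\xi)\,
E_{1,\frac{m+\#K}N}\big(-(t-s)\xi^N\big)\dd\xi,
\end{equation}
where
\[
\mathcal J_m(z)=\sum_{j\in J}A_j\theta_j^{m+1}
\Big(e^{-i\frac{\#J-m-1}N\pi}\,e^{-\theta_je^{i\pi/N}z}
-e^{i\frac{\#J-m-1}N\pi}\,e^{-\theta_je^{-i\pi/N}z}\Big).
\]
\end{teo}

\begin{proof}
Mark with a star the objects attached to the sign $\kappa^*=(-1)^N\kappa$, whose
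roots are $\theta_\ell^*=-\theta_\ell$. Then $J^*=K$, $K^*=J$ and
$U(a,b;\mu)=U^*(b,a;-\mu)$, so that $u(a,b;x)=u^*(b,a;-x)$. We
proved~\eqref{goal} on the negative half-line for all $a,b>0$. Applying it to
$f^*$ with $a$ and $b$ exchanged, we see that $f(t;s,x)=f^*(t;t-s,-x)$
satisfies~\eqref{goal} for $x\ge0$. Finally, $A_k^*=B_k$ and $B_j^*=A_j$, whence
$\alpha_{-m}^*=(-1)^m\beta_{-m}$ and
$\mathcal K_m^*(-z)=(-1)^{m+1}\mathcal J_m(z)$. Substituting into~\eqref{fneg}
gives~\eqref{fpos}.
\end{proof}

\section{Appendix}

\begin{lem}\label{lemma}
For $0<\gamma\le1$ and $a,r>0$, the function $G(s)=s^{\gamma-1}E_{1,\gamma}(-rs)$
satisfies
\[
\int_0^\infty e^{-as}G(s)\dd s=\frac{a^{1-\gamma}}{a+r},\qquad
\int_0^\infty e^{-as}|G(s)|\dd s\le2r^{-\gamma}.
\]
\end{lem}

\begin{proof}
Let $g(s)=s^{\gamma-1}/\Gamma(\gamma)$, whose Laplace transform is $a^{-\gamma}$.
Expanding the exponential and using the Beta integral, we see that
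\begin{equation}\label{ML}
G(s)=g(s)-r\int_0^se^{-r(s-\sigma)}g(\sigma)\dd\sigma.
\end{equation}
The transform of $G$ is therefore $a^{-\gamma}(1-r/(a+r))$, which is the first
(classical) formula. Since $g$ is nonincreasing, \eqref{ML} also gives
$G(s)\le g(s)e^{-rs}$, and so $|G(s)|\le2g(s)e^{-rs}-G(s)$. The transform of $G$
being positive, that of $|G|$ is at most $2(a+r)^{-\gamma}\le2r^{-\gamma}$.
\end{proof}

\end{document}
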